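# Strong Breuer–Major Theorems for Hilbert Space-Valued Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partial sums of $G(X_k)$, where $\{X_k\}$ is a stationary Gaussian sequence in a separable Hilbert space and $G$ is a square-integrable, Hilbert space-valued map of Hermite rank at least $q$. Düker and Zoubouloglou proved a central limit theorem for these sums under either of two assumptions. The first asks that the operator norms of the autocorrelations lie in $\ell^q$. Under this assumption alone, we couple the sums with a Brownian motion so that the maximal error up to time $n$ is $o(\sqrt{n\log\log n})$ almost surely and $o(\sqrt n)$ in $L^2$. This gives Donsker's theorem and Strassen's law of the iterated logarithm. The almost sure results appear to be new even on the real line. Under the second assumption we obtain a mean-square coupling, and we show that Donsker's theorem and the law of the iterated logarithm can both fail.

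## 1. Introduction

Fix real separable Hilbert spaces $\mathcal H_1,\mathcal H_2$, a centered stationary Gaussian sequence $\{X_k\}_{k\in\mathbb Z}$ in $\mathcal H_1$, and a measurable map $G:\mathcal H_1\to\mathcal H_2$ with $\mathbb EG(X_0)=0$ and $\mathbb E\|G(X_0)\|^2<\infty$. We ask how closely a Brownian motion can follow the partial sums
$$S_n=S_n(G)=\sum_{k=1}^nG(X_k).$$
For independent real summands, Strassen [S] showed that finite variance gives an almost sure error $o(\sqrt{n\log\log n})$. Major [M] showed that this rate cannot be improved.

For $\mathcal H_1=\mathcal H_2=\mathbb R$, Breuer and Major [BM] proved the central limit theorem (CLT) when $G$ has Hermite rank $q$ and the correlations belong to $\ell^q$. Arcones [A1] treated Gaussian vectors. Düker and Zoubouloglou [DZ] reached arbitrary $\mathcal H_1,\mathcal H_2$, under either Assumption A or Assumption B below. They also proved weak convergence of the partial sum process in $L^2([0,1];\mathcal H_2)$.

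Convergence in the uniform topology has a separate history in the real-valued case. Nourdin and Nualart [NN] obtained it for $G\in L^p$ with $p>2$. Mansanarez, Poly and Zheng [MPZ] allowed $p=2$ under further conditions on the covariance. Milesis and Zheng [MZ] and Ben Hariz [BH] recently removed those conditions.

Less is known about almost sure behavior. Ho [H] gave criteria for the upper half of the law of the iterated logarithm (LIL). Arcones [A2] obtained exact laws under additional hypotheses, using moving average representations for the lower bound. Azmoodeh, Peccati and Poly [APP] introduced Stein kernels into this problem and treated Hermite variations of fractional Brownian motion. To our knowledge, neither the LIL nor Strassen's approximation has been proved under the Breuer–Major hypotheses alone, even in dimension one.

We prove both, in arbitrary dimension, under Assumption A. The same coupling extends the stationary discrete-time invariance principle of [MZ, BH] to Hilbert spaces. We also show that Assumptions A and B, which give the same CLT, differ at the level of paths. Three difficulties arise.

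The first is that $\{X_k\}$ may be a function of its remote past, so that no innovations are available. We introduce an auxiliary Brownian time in which every block sum is an iterated Itô integral. Stopping the integrand then truncates $G$ without destroying the cancellation due to its rank. The representation is an adapted counterpart of the iterated divergence in [NN]. For martingale embeddings in normal approximation, see [EMZ].

The second is that iterating the exponential martingale inequality gives $(\log\log n)^{q/2}$ in place of $(\log\log n)^{1/2}$. We avoid this loss by showing that the quadratic variation concentrates.

The third is that the hypotheses provide no rate in the CLT. We show that the relevant contraction norms are nevertheless summable over dyadic scales. This puts an infinite sequence of block sums at finite Wasserstein distance from an independent Gaussian sequence.

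Section 2 collects notation and cited facts, and Section 3 states the results. Section 4 sets up the iterated integrals. Section 5 contains the main proofs, Section 6 an application, and Section 7 three auxiliary lemmas.

## 2. Preliminaries

*Notation and terminology:* We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|G\|_2=\|G(X_0)\|_2$, and $\mathcal S_p$ for the Schatten classes. Block sums over intervals $I$ of integers are denoted by $S_I(G)=\sum_{k\in I}G(X_k)$. When $n=2^j$ is fixed, $\mathcal D_i$ is the partition of $\{1,\dots,n\}$ into $2^i$ intervals of equal length. For any sums, the binary expansion of $m$ gives
$$\max_{m\le n}\|S_m\|\le\sum_{i=0}^j\max_{I\in\mathcal D_i}\|S_I\|.\tag{2.1}$$
Couplings are realized on extensions of the probability space by the transfer theorem [K, Theorem 6.10].

*Chaos expansions:* Let $Q$ be the covariance operator of $X_0$, assumed nondegenerate, with eigenbasis $\{e_r\}$ and eigenvalues $\{\lambda_r\}$. There are an isonormal process $\mathbb X$ over a separable Hilbert space $\mathfrak H$ and isometries $V_k:\mathcal H_1\to\mathfrak H$ such that $\mathbb X(V_ke_r)=\lambda_r^{-1/2}\langle X_k,e_r\rangle$. The autocorrelation and autocovariance operators are
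$$R(v)=V_{k+v}^*V_k,\qquad \Gamma(v)=Q^{1/2}R(v)Q^{1/2}.$$
The function $\rho(v)=\|R(v)\|_{\rm op}$ is even and at most one.

With $\mathcal I_p$ the multiple Wiener–Itô integral,
$$G(X_k)=\sum_{p}\mathcal I_p(V_k^{\otimes p}g_p),\qquad \|G\|_2^2=\sum_pp!\,\|g_p\|^2,$$
where $g_p\in\mathcal H_1^{\otimes p}\otimes\mathcal H_2$ is symmetric in its first $p$ factors. We say that $G$ has *rank at least* $q\ge1$ if $g_p=0$ for $p<q$. Viewing $g_p$ as an operator $\mathcal H_2\to\mathcal H_1^{\otimes p}$, we have
$$\mathbb E[G(X_v)\otimes G(X_0)]=\sum_pp!\,g_p^*R(v)^{\otimes p}g_p.\tag{2.2}$$

Let $\Pi_r$ project onto $\operatorname{span}(e_1,\dots,e_r)$, and let $\Pi_r'$ project onto the first $r$ vectors of a fixed orthonormal basis of $\mathcal H_2$. We denote by $G_r$ the polynomial with kernels $\Pi_r^{\otimes p}g_p\Pi'_r$ for $p\le r$. Then $\|G_r\|_2\le\|G\|_2$ and $\|G-G_r\|_2\to0$.

*Hypercontractivity:* If a real Gaussian functional $Z\in L^2$ has chaos components $Z^{(p)}$, Nelson's theorem [NP, Section 2.8] gives
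$$\sum_{p\ge0}\tau^p\,\mathbb E(Z^{(p)})^2\le\|Z\|_{1+\tau}^2,\qquad 0\le\tau\le1.\tag{2.3}$$
It also implies that the $L^2$ and $L^4$ norms are equivalent on polynomials of bounded degree.

*Martingales:* Let $\mathsf M$ be a continuous Hilbert space-valued martingale on $[0,1]$, started at zero, with scalar quadratic variation $[\mathsf M]$. Then, with a universal constant $C$,
$$\mathbb E\sup_t\|\mathsf M_t\|^4\le C\,\mathbb E[\mathsf M]_1^2,\qquad \mathbb P\Big(\sup_t\|\mathsf M_t\|\ge x,\ [\mathsf M]_1\le y\Big)\le2e^{-x^2/2y};\tag{2.4}$$
see [KS]. The second bound holds because $\cosh(\lambda\|\mathsf M\|)e^{-\lambda^2[\mathsf M]/2}$ is a supermartingale.

*Stein kernels:* Let $D$ be the Malliavin derivative and $\mathsf L$ the Ornstein–Uhlenbeck generator. Let $F=(F_a)$ be a centered random vector in $\mathbb R^N$ whose coordinates lie in a finite sum of chaoses, and let $\zeta$ be standard Gaussian in $\mathbb R^N$. By [LNP, Proposition 3.1], the quadratic Wasserstein distance is at most the Stein discrepancy. Hence
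$$W_2(F,\zeta)^2\le\sum_{a,b}\mathbb E\big(\langle DF_a,-D\mathsf L^{-1}F_b\rangle-\delta_{ab}\big)^2.\tag{2.5}$$
The inner product here has mean $\mathbb EF_aF_b$. For symmetric kernels, the product formula gives
$$\operatorname{Var}\langle D\mathcal I_p(f),D\mathcal I_{p'}(g)\rangle\le C_{p,p'}\sum_{1\le t\le p\wedge p',\ t<p\vee p'}\|f\otimes_tg\|^2,\tag{2.6}$$
where $\otimes_t$ is the contraction of $t$ factors [NP, Chapter 6].

## 3. Main results

### 3.1 Statements

Throughout, $\|G\|_2<\infty$ and $G$ has rank at least $q$. The first two assumptions are Assumptions 3.1 and 3.2 of [DZ]. The third follows from either of them.

**Assumption A.** $\theta:=\sum_{v\in\mathbb Z}\rho(v)^q<\infty$.

**Assumption B.** $\sum_v\|\Gamma(v)\|_{\mathcal S_1}^q<\infty$, and $g_p=(Q^{1/2})^{\otimes p}K_p$ with $\sum_pp!\,\|K_p\|_{\rm op}^2<\infty$.

**Assumption C.** $\sum_v|\langle R(v)e_r,e_s\rangle|^q<\infty$ for all $r,s$, and
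$$\varepsilon_r:=\sup_nn^{-1/2}\|S_n(G-G_r)\|_2\to0\quad\text{as }r\to\infty.$$

In each case $\mathcal T=\lim_n n^{-1}\operatorname{Cov}(S_n)$ exists in trace norm, by Lemma 3.1. Below, $W$ is an $\mathcal H_2$-valued Brownian motion with $\operatorname{Cov}W(1)=\mathcal T$.

**Theorem 3.1 (Strong Breuer–Major theorem).** *Under Assumption A, one can construct $W$ on an extension of the probability space so that*
$$\max_{m\le n}\|S_m-W(m)\|=o\big(\sqrt{n\log\log n}\big)\quad\text{almost surely},\tag{3.1}$$
$$\mathbb E\max_{m\le n}\|S_m-W(m)\|^2=o(n).\tag{3.2}$$

**Corollary 3.1.** *Suppose Assumption A holds, and extend $t\mapsto S_t$ by linear interpolation, with $S_0=0$.*

1. *The processes $(S_{nt}/\sqrt n)_{t\le1}$ converge to $W$ in $C([0,1];\mathcal H_2)$, in law and in quadratic Wasserstein distance.*
2. *Almost surely, the sequence $(S_{nt}/\sqrt{2n\log\log n})_{t\le1}$ is relatively compact in $C([0,1];\mathcal H_2)$. Its limit points are exactly the paths $t\mapsto\mathcal T^{1/2}\int_0^th(s)\,ds$ with $\int_0^1\|h(s)\|^2ds\le1$. In particular,*
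$$\limsup_{n\to\infty}\frac{\|S_n\|}{\sqrt{2n\log\log n}}=\|\mathcal T\|_{\rm op}^{1/2}\quad\text{almost surely}.$$

**Theorem 3.2.** *Under Assumption C, and so under Assumption B, one can construct $W$ so that $\mathbb E\|S_n-W(n)\|^2=o(n)$.*

By Brownian scaling, Theorem 3.2 implies Theorems 3.1 and 3.2 of [DZ] under both of their assumptions. The next result shows that a maximum cannot be inserted in it.

**Theorem 3.3.** *There is a sequence $\{X_k\}$ with the following property. For every positive sequence $a_n=o(\sqrt{n\log n})$, some real-valued $G$ satisfies Assumption B while $\max_{m\le n}|S_m|/a_n$ is not bounded in probability.*

Taking $a_n=\sqrt{n\log\log n}$ for large $n$, we see that (3.1), (3.2) and both parts of Corollary 3.1 can fail under Assumption B.

### 3.2 Discussion on assumptions

**Lemma 3.1.** *Each of Assumptions A and B implies Assumption C and the convergence of $\sum_v\mathbb E[G(X_v)\otimes G(X_0)]$ in trace norm. Under Assumption C, the limit $\mathcal T$ exists. Under A or B, it equals this series.*

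*Proof.* Under A, the trace norm of (2.2) is at most $\rho(v)^q\|G\|_2^2$. This gives convergence of the series. Applied to $G-G_r$, it gives $\varepsilon_r^2\le\theta\|G-G_r\|_2^2$.

Under B, the entries of $R(v)$ are in $\ell^q$ because those of $\Gamma(v)$ are. Except at finitely many lags we have $\|\Gamma(v)\|_{\mathcal S_1}\le1$, and then (2.2) has trace norm at most $\|\Gamma(v)\|_{\mathcal S_1}^q\sum_pp!\|K_p\|_{\rm op}^2$. Since $\Pi_r$ commutes with $Q$, four times this bound holds for $G-G_r$. At each fixed lag, the covariance of $G-G_r$ has trace norm at most $\|G-G_r\|_2^2\to0$. Dominated convergence gives $\varepsilon_r\to0$. In both cases, $n^{-1}\operatorname{Cov}S_n$ is a Cesàro mean of the series.

Under C, the polynomial $G_r$ is a function of $\Pi_rX_k$, and this sequence satisfies A. Hence $n^{-1}\operatorname{Cov}S_n(G_r)$ converges. Now use
$$\|\operatorname{Cov}U-\operatorname{Cov}U'\|_{\mathcal S_1}\le\|U-U'\|_2\,(\|U\|_2+\|U'\|_2).$$
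It shows that $n^{-1}\operatorname{Cov}S_n(G_r)\to n^{-1}\operatorname{Cov}S_n(G)$ as $r\to\infty$, uniformly in $n$. ∎

Theorem 3.1 includes every centered i.i.d. real sequence with finite variance. The rate in (3.1) is therefore optimal, by [M]. The theorem also covers sequences with no moving average representation.

**Example 3.1.** Let $\{X_k\}$ be real, with spectral measure the Riesz product $\prod_{i\ge1}(1+i^{-1/2}\cos4^ix)\,dx/2\pi$. This measure is singular, by Zygmund's criterion, because $\sum i^{-1}=\infty$. On the other hand, $\sum_v\rho(v)^3=\prod_i(1+i^{-3/2}/4)<\infty$. So Theorem 3.1 applies to every $G\in L^2$ of rank at least three.

## 4. An iterated Itô representation

In Sections 4, 5.1, 5.2 and 7 we assume $\theta<\infty$. Constants $C$ there depend only on $q$ and $\theta$.

Let $B$ be a cylindrical Brownian motion on $\mathfrak H$, with time set $[0,1]$, and put $B^k=V_k^*B$. The $B^k$ form a stationary sequence of cylindrical Brownian motions on $\mathcal H_1$, and $\{Q^{1/2}B_1^k\}$ has the law of $\{X_k\}$. For statements about laws we may take $X_k=Q^{1/2}B_1^k$. If $Z$ is a functional of $B^0$, we write $Z_k$ for the same functional of $B^k$, and $Z_I=\sum_{k\in I}Z_k$.

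**Definition 4.1.** An *integrand of depth* $d\in\{q,q+1\}$ is an $\mathcal H_1^{\otimes d}\otimes\mathcal H_2$-valued process $\phi$, predictable for the filtration of $B^0$, such that $\mathbb EA<\infty$. Here
$$A(t)=\int_0^t\frac{(1-s)^{d-1}}{(d-1)!}\|\phi(s)\|^2ds,\qquad A=A(1).$$
Its integral is
$$Y=\int_{t_1<\dots<t_d}\phi(t_1)\,dB^0_{t_1}\cdots dB^0_{t_d}.$$

Itô's isometry gives $\mathbb E\|Y\|^2=\mathbb EA$.

**Lemma 4.1.** *If $G$ has rank at least $d$, then $G(X_k)=Y_k$ for an integrand of depth $d$ with $\mathbb EA=\|G\|_2^2$. If $G$ lies in the $d$-th chaos, the integrand is deterministic.*

*Proof.* The $p$-th chaos component of $G(X_0)$ is $p!$ times the $p$-fold iterated integral of the constant $g_p$. So we may take
$$\phi(t)=\sum_{p\ge d}p!\int_{s_1<\dots<s_{p-d}<t}g_p\,dB^0_{s_1}\cdots dB^0_{s_{p-d}}.\qquad∎$$

*Truncation.* For $0\le a<b\le\infty$, let $\phi^{a,b}(t)=\phi(t)1\{a\le A(t)<b\}$. This is an integrand of the same depth. The associated variables satisfy
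$$A^{a,b}=(A\wedge b-a)^+,\qquad Y^{a,b}=0\ \text{ on }\{A\le a\}.\tag{4.1}$$
The second statement holds because an Itô integral vanishes where its quadratic variation does.

*Block sums.* Put $\mathcal K=L^2([0,1];\mathcal H_1)$ and $\mathfrak K=L^2([0,1];\mathfrak H)$, and let $V_k:\mathcal K\to\mathfrak K$ act pointwise. The kernel $f=\phi(t_1)1\{t_1<\dots<t_d\}$ belongs to $\mathcal K^{\otimes d}\otimes\mathcal H_2$, and $\|f\|^2=A$. Define
$$f_I^{(d)}=\sum_{k\in I}V_k^{\otimes d}f_k,\qquad f_I^{(i-1)}=\int_0^1f_I^{(i)}(s,\cdot)\,dB_s\in\mathfrak K^{\otimes(i-1)}\otimes\mathcal H_2 .$$
Each kernel is supported on increasing times and adapted in its first time variable, so these are Itô integrals.

Thus $f_I^{(i-1)}$ is the terminal value of a continuous martingale with quadratic variation $\|f_I^{(i)}\|^2$, and $f_I^{(0)}=Y_I$. We write $[Y_I]=\|f_I^{(1)}\|^2$. Since $d\ge q$,
$$\|f_I^{(d)}\|^2\le\sum_{k,l\in I}\rho(k-l)^d\sqrt{A_kA_l}\le\theta A_I.\tag{4.2}$$
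Iterating (2.4) and then using Lemma 7.1(b), we obtain for $0\le i\le d$
$$\mathbb E\|f_I^{(i)}\|^4\le C\,\mathbb EA_I^2\le C\big(|I|^2(\mathbb EA)^2+|I|\,\mathbb EA^2\big).\tag{4.3}$$

## 5. Proofs of main results

### 5.1 A maximal inequality

For real $X_k$ and $Y_k=G(X_k)$ with real $G$, the following inequality is due to Milesis and Zheng [MZ]. We need it in all dimensions and for truncated integrands. We borrow their coloring device, and otherwise use chaining with a level-dependent truncation, as in [O].

**Proposition 5.1.** *For every integrand, $\mathbb E\max_{m\le n}\|Y_{(0,m]}\|^2\le Cn\,\mathbb EA$.*

*Proof.* We may assume that $\mathbb EA=1$ and $n=2^j$. Put $b_i=n2^{-i/2}$. Let $m_i$ be the largest multiple of $n2^{-i}$ not exceeding $m$, and let $m_{-1}=0$. Since $m_j=m$, successive splitting gives
$$Y_{(0,m]}=Y^{n,\infty}_{(0,m]}+\sum_{i=0}^jY^{0,b_i}_{(m_{i-1},m_i]}+\sum_{i=0}^{j-1}Y^{b_{i+1},b_i}_{(m_i,m]}.$$

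*First term.* Let $Z=\|Y^{n,\infty}\|$. Then $\mathbb EZ^2\le1$, and $\mathbb P(Z\ne0)\le1/n$ by (4.1). Hence $(\mathbb EZ)^2\le1/n$, and Lemma 7.1(b) gives $\mathbb EZ_{(0,n]}^2\le Cn$.

*Second term.* The interval $(m_{i-1},m_i]$ is empty or belongs to $\mathcal D_i$. By (4.3),
$$\mathbb E\max_{I\in\mathcal D_i}\|Y_I^{0,b_i}\|^4\le C2^i\big(n^24^{-i}+n2^{-i}b_i\big)\le Cn^22^{-i/2}.$$

*Third term.* The interval $(m_i,m]$ lies within a member of $\mathcal D_i$. Let $Z=\|Y^{b_{i+1},b_i}\|$ and $\pi=1/b_{i+1}$. Then
$$\mathbb EZ^2\le1,\qquad \mathbb EZ^4\le Cb_i,\qquad \mathbb P(Z\ne0)\le\pi\le2^{-i/2}.$$
The graph joining distinct $k,l$ when $\rho(k-l)>1/4$ has degree less than $4^q\theta$. So it has a proper coloring with a bounded number of colors. On each color class within $I\in\mathcal D_i$, use
$$\Big(\sum Z_k\Big)^2\le\max Z_k^2+2\sum_{k\ne l}Z_kZ_l.$$
Lemma 7.1(a) then gives
$$\mathbb E\max_{I\in\mathcal D_i}Z_I^2\le C(nb_i)^{1/2}+Cn\big(n2^{-i}\pi+\pi^{1/4}\big)\le Cn2^{-i/8}.$$

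The $L^2$ norms of all these bounds sum to at most $C\sqrt n$. ∎

### 5.2 A bound on the iterated logarithm scale

Write $\sigma_j=\sqrt{2^j\log j}$ for $j\ge3$.

**Proposition 5.2.** *Under Assumption A,*
$$\sum_{j\ge3}\mathbb P\Big(\max_{m\le2^j}\|S_m(G)\|>C\|G\|_2\,\sigma_j\Big)<\infty.$$

*Proof.* Assume $\|G\|_2=1$, and split $G$ into its $q$-th chaos and a remainder of rank at least $q+1$. By Lemma 4.1, it suffices to treat a deterministic integrand of depth $q$ and a general integrand of depth $q+1$, each with $\mathbb EA\le1$. Let $n=2^j$ with $j$ large.

*Step 1: chaining.* Put $y_i=(\theta+2)n2^{-i/4}$ and $x_i=2\sqrt{y_i(i+\log j)}$. Then $\sum_ix_i\le C\sigma_j$. By (2.4),
$$\mathbb P\big(\|Y_I\|>x_i,\ [Y_I]\le y_i\big)\le2e^{-2i}j^{-2}.$$
Hence, for any integrand and any $i_*\le j$,
$$\mathbb P\Big(\sum_{i\le i_*}\max_{I\in\mathcal D_i}\|Y_I\|>C\sigma_j\Big)\le Cj^{-2}+\sum_{i\le i_*}\sum_{I\in\mathcal D_i}\mathbb P([Y_I]>y_i).\tag{5.1}$$

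*Step 2: deterministic integrand of depth $q$.* Take $i_*=j$. By (4.2), $\|f_I^{(q)}\|^2\le\theta|I|$. If $q=1$, the last sum in (5.1) therefore vanishes. If $q\ge2$, Lemmas 7.3 and 7.2(b) give
$$\mathbb E\big([Y_I]-\|f_I^{(q)}\|^2\big)^2\le C|I|^2\kappa(|I|).$$
By Chebyshev's inequality, the last sum in (5.1) is at most $C\sum_{i\le j}2^{-i/2}\kappa(2^{j-i})$. This is summable in $j$ by Lemma 7.2(a), and (2.1) finishes this case.

*Step 3: depth $q+1$, large values.* Let $M=M_j=2^jj^{-16q}$, and write $Y=Y^{0,M}+Y^{M,n}+Y^{n,\infty}$. Truncation in such a window is a classical device for the LIL; see [LT, Chapter 8].

The probability that $Y_k^{n,\infty}\ne0$ for some $k\le n$ is at most $2^j\mathbb P(A>2^j)$, which is summable. For the middle part, Proposition 5.1 and (4.1) give
$$\mathbb P\Big(\max_{m\le n}\|Y^{M,n}_{(0,m]}\|>\sigma_j\Big)\le\frac C{\log j}\int_{M_j}^{2^j}\mathbb P(A>x)\,dx.$$

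To sum this in $j$, fix $x$ and put $u=\log_2x$. The condition $M_j<x\le2^j$ reads $j-16q\log_2j<u\le j$. Apart from a bounded number of small $j$, it forces $j\le2u$, and then $u\le j<u+16q\log_2(2u)$. There are $O(\log u)$ such $j$, and each has weight $1/\log j\le1/\log u$. The sum over $j$ is thus at most $C\int_0^\infty\mathbb P(A>x)\,dx\le C$.

*Step 4: depth $q+1$, small values.* We now work with $\phi^{0,M}$ and drop the superscripts, so $A\le M$. For $I\subset(0,n]$, (4.3) gives $\mathbb EA_I^2\le Cn^2$. Lemmas 7.3 and 7.2(c) yield
$$\mathbb E\big([Y_I]-\|f_I^{(q+1)}\|^2\big)^2\le Cn\big(M^{1/q}n^{2-1/q}\big)^{1/2}=Cn^2j^{-8}.$$
Lemma 7.1(c) gives $\operatorname{Var}A_I\le Cn^2j^{-8}$ as well. By (4.2),
$$\|f_I^{(q+1)}\|^2\le\theta|I|+\theta(A_I-\mathbb EA_I).$$
Therefore $\mathbb P([Y_I]>y_i)\le C2^{i/2}j^{-8}$ for $I\in\mathcal D_i$. With $i_*=\lceil2\log_2j\rceil$, the right side of (5.1) is $O(j^{-2})$.

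For the remaining levels, (4.3) gives
$$\Big\|\sum_{i_*<i\le j}\max_{I\in\mathcal D_i}\|Y_I\|\Big\|_4\le C\sum_{i_*<i\le j}\big(n^22^{-i}+nM\big)^{1/4}\le C\sqrt n\,j^{-1/2}.$$
So this sum exceeds $\sqrt n$ with probability $O(j^{-2})$. An application of (2.1) completes the proof. ∎

### 5.3 Coupling of block sums

Suppose Assumption C holds, and fix positive integers $L_r$, $r\ge1$. For $j\ge L_r$, let $\mathcal P_{r,j}$ be the partition of $(2^j,2^{j+1}]$ into $2^{L_r}$ equal intervals. For $I\in\mathcal P_{r,j}$ set
$$F_{r,I}=|I|^{-1/2}S_I(G_r)+r^{-1}\chi_{r,I},\qquad \Sigma_{r,I}=\operatorname{Cov}F_{r,I}.$$
Here the $\chi_{r,I}$ are standard Gaussian vectors in $\Pi_r'\mathcal H_2$, independent of each other and of $\{X_k\}$. On that subspace, $\Sigma_{r,I}\ge r^{-2}$.

Given integers $j_1<j_2<\cdots$, put $r(j)=r$ for $j_r\le j<j_{r+1}$, and let $\mathcal P=\bigcup_{j\ge j_1}\mathcal P_{r(j),j}$. Each $I\in\mathcal P$ determines its index $r$, which we then omit.

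The next proof develops the idea of [APP] of applying a Stein kernel bound to increments at many scales.

**Proposition 5.3.** *There are integers $j_r^*\ge L_r$ with the following property. Whenever $j_r\ge j_r^*$ for all $r$, an extension of the probability space carries independent standard Gaussian vectors $\zeta_I\in\Pi_r'\mathcal H_2$, $I\in\mathcal P$, such that*
$$\sum_{I\in\mathcal P}\mathbb E\|\Sigma_I^{-1/2}F_I-\zeta_I\|^2\le1.$$

*Proof.* Fix $r'\le r$. We may replace $X_k$ by $\Pi_rX_k$, and we let $\rho,\theta,\kappa$ refer to this sequence. Constants may now depend on $r$, $r'$, $G$ and the sequence.

Call $I\in\mathcal P_{r,j}$ and $J\in\mathcal P_{r',j'}$ *compatible* if they are disjoint, or if $r=r'$ and $I=J$. Let $\Delta(I,J)$ be the sum of the terms in (2.5) that pair a coordinate of $\Sigma_{r,I}^{-1/2}F_{r,I}$ with a coordinate of $\Sigma_{r',J}^{-1/2}F_{r',J}$, in either order. Put $m=|I|$, $n=|J|$ and
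$$c(I,J)=\sum_{k\in I,\,l\in J}\rho(k-l)^q\le\theta(m\wedge n).$$
We claim that, for compatible pairs,
$$\Delta(I,J)\le C\Big(\kappa(m)\kappa(n)+(m\vee n)^{-1/q}+1_{\{I\ne J\}}\frac{c(I,J)^2}{mn}\Big).\tag{5.2}$$

The last term bounds the squared means. For $I=J$ they vanish because of the normalization. The vectors $\chi$ contribute only constants to the inner products in (2.5). So, by (2.6), it remains to bound $\|f_I\otimes_tg_J\|^2/(mn)$, where
$$f_I=\sum_{k\in I}V_k^{\otimes p}f,\qquad g_J=\sum_{l\in J}V_l^{\otimes p'}g,$$
for finitely many fixed symmetric kernels $f,g$ of orders $p,p'\ge q$.

If $t<p\wedge p'$, the contraction is a product of two flattenings in the sense of Section 7. Hölder's inequality for Schatten norms and Lemma 7.2(b) give $\|f_I\otimes_tg_J\|^2\le Cmn\,\kappa(m)\kappa(n)$.

If $t=p<p'$, the contraction equals $\sum_{l\in J}V_l^{\otimes(p'-p)}x_l$ with $\|x_l\|\le C\sum_{k\in I}\rho(k-l)^q$. Its squared norm is at most
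$$\sum_{|v|<n}\rho(v)\sum_{l\in J}\|x_l\|^2\le Cn^{1-1/q}(m\wedge n).$$
The case $t=p'<p$ is symmetric. This proves (5.2).

We next show that $\Delta$ is summable over all compatible pairs. Each scale $j$ carries a fixed number of intervals, whose lengths are a fixed multiple of $2^j$. So the first two terms of (5.2) are summable, by Lemma 7.2(a).

For the third term, fix $J\in\mathcal P_{r',j'}$ and sum over the intervals $I$ to its left. These are disjoint, and $c(I,J)^2/(mn)\le\theta c(I,J)/n$. At most $v$ pairs $k<\min J\le l$ have $l-k=v$. The sum is therefore at most
$$C2^{-j'}\sum_{1\le v\le2^{j'+1}}v\rho(v)^q,$$
which is summable in $j'$. Pairs with $J$ to the left of $I$ are handled symmetrically.

Choose $j_r^*$ so that the sum of $\Delta(I,J)$ over all $r'\le r$ and all compatible pairs with $j\ge j_r^*$ is at most $2^{-r}$. By (2.5), every finite subfamily of $\mathcal P$ then has a coupling of cost at most one. Extend these to couplings of the two full sequences. The set of such couplings is weakly compact and the cost is lower semicontinuous, so a limit point has cost at most one. The transfer theorem realizes it jointly with $\{X_k\}$ and the $\chi_I$. ∎

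### 5.4 Proofs of Theorems 3.1 and 3.2 and Corollary 3.1

Assume C. Statements marked (A) use Assumption A in addition.

*Choice of parameters.* Let $\omega_{r,j}$ be the maximum of $\|S_J(G_r)\|$ over the initial segments $J$ of intervals in $\mathcal P_{r,j}$. Hypercontractivity gives $\mathbb E\|S_I(G_r)\|^4\le C_r|I|^2$. By (2.1), $\mathbb E\max_{m\le2^s}\|S_m(G_r)\|^4\le C_r4^s$, and so
$$\mathbb E\omega_{r,j}^2\le\big(2^{L_r}C_r4^{j-L_r}\big)^{1/2}.$$
Choose $L_r\ge r$ so large that the right side is at most $2^j/r$.

Put $\delta_{r,j}=\max_{2^j<m\le2^{j+1}}\|S_{(2^j,m]}(G-G_r)\|$. Choose increasing integers $j_r\ge\max(j_r^*,L_r+r+2)$. Under (A), choose them so large that also
$$\sum_{j\ge j_r}\Big[\mathbb P\big(\delta_{r,j}>C\|G-G_r\|_2\,\sigma_j\big)+\mathbb P\big(\omega_{r,j}>C2^{-L_r/2}\|G\|_2\,\sigma_j\big)\Big]\le2^{-r}.\tag{5.3}$$
This is possible by Proposition 5.2 and stationarity. For $\omega_{r,j}$, use a union bound over the $2^{L_r}$ intervals and the inequality $\sigma_{j-L_r}\le2^{-L_r/2}\sigma_j$.

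*Construction of $W$.* Take the $\zeta_I$ from Proposition 5.3. By the transfer theorem, there is a cylindrical Brownian motion $\beta$ on $\mathcal H_2$ whose increment $\beta_I$ over $I=(a,b]\in\mathcal P$ satisfies $\Pi_r'\beta_I=|I|^{1/2}\zeta_I$. Set $W=\mathcal T^{1/2}\beta$, and write $W_I$ for its increments. Extending $\Sigma_I$ by zero, we have
$$S_I(G_r)-W_I=|I|^{1/2}\Sigma_I^{1/2}\big(\Sigma_I^{-1/2}F_I-\zeta_I\big)+\big(\Sigma_I^{1/2}-\mathcal T^{1/2}\big)\beta_I-r^{-1}|I|^{1/2}\chi_I.\tag{5.4}$$

Along $\mathcal P$, both $r$ and $|I|$ tend to infinity. The noise contributes trace at most $1/r$ to $\Sigma_I$. So Lemma 3.1 and its proof give $\Sigma_I\to\mathcal T$ in trace norm. By the Powers–Størmer inequality [PS],
$$\|\Sigma_I^{1/2}-\mathcal T^{1/2}\|_{\mathcal S_2}^2\le\|\Sigma_I-\mathcal T\|_{\mathcal S_1}\to0.$$

*Errors at scale $j$.* Let $r=r(j)$ and
$$U_j=\max_{2^j<m\le2^{j+1}}\|S_{(2^j,m]}(G_r)-W_{(2^j,m]}\|.$$
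The interval $(2^j,m]$ consists of complete intervals of $\mathcal P_{r,j}$ and at most one initial segment. Hence $U_j$ is bounded by the sum of the following contributions.

1. The first terms of (5.4) contribute at most
$$C2^{j/2}\Big(\sum_{I\in\mathcal P_{r,j}}\|\Sigma_I^{-1/2}F_I-\zeta_I\|^2\Big)^{1/2}.$$
By Proposition 5.3, this is $o(2^{j/2})$ almost surely and in $L^2$.

2. The second and third terms of (5.4) each give partial sums of independent centered Gaussian vectors with total variance $o(2^j)$. By (2.4), their maxima are $o(2^{j/2})$ in $L^2$. By (2.4) and the Borel–Cantelli lemma, they are $o(\sigma_j)$ almost surely.

3. The initial segment of $W$ contributes a maximum whose fourth moment is at most $C4^j2^{-L_r}$. It exceeds $\epsilon\sigma_j$ with probability at most $2^{L_r+1}j^{-c\epsilon^22^{L_r}}$, where $c>0$ depends only on $\operatorname{Tr}\mathcal T$. Since $L_{r(j)}\to\infty$, it is $o(2^{j/2})$ in $L^2$ and $o(\sigma_j)$ almost surely.

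4. The initial segment of $S(G_r)$ contributes $\omega_{r,j}$, which is $o(2^{j/2})$ in $L^2$. Under (A), it is $o(\sigma_j)$ almost surely, by (5.3).

Thus $\|U_j\|_2=o(2^{j/2})$. Moreover, $\|S_{(2^j,m]}(G-G_r)\|_2\le\varepsilon_r2^{j/2}$ for $m\le2^{j+1}$. Summing over $j_1\le j\le\log_2n$ proves Theorem 3.2; the first $2^{j_1}$ indices contribute a fixed square-integrable error.

Under (A), we also have $U_j+\delta_{r(j),j}=o(\sigma_j)$ almost surely, by (5.3). Proposition 5.1 and Lemma 4.1 give
$$\|\delta_{r,j}\|_2\le C2^{j/2}\|G-G_r\|_2.$$
The same summation over $j$ proves (3.1) and (3.2).

Finally, on $[0,n]$, $W$ differs from its interpolation at the integers by $O(\sqrt{\log n})$, almost surely and in $L^2$. Part 1 of Corollary 3.1 follows from (3.2) and scaling. Part 2 follows from (3.1) and the functional LIL for Brownian motion in a Banach space [KL], which is the same statement for $W$. ∎

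### 5.5 Proof of Theorem 3.3

The construction adapts the mechanism behind divergent rearrangements of the Haar system; see [KaS].

*The process.* Let $\{\eta_k\}$ be i.i.d. standard normal variables. In $\mathcal H_1=\ell^2(\mathbb Z)$, put
$$X_k=\sum_{r\in\mathbb Z}\lambda_r^{1/2}\eta_{k+r}e_r,\qquad\lambda_r=4^{1-|r|}.$$
Each $\Gamma(v)$ is a weighted shift, and $\sum_v\|\Gamma(v)\|_{\mathcal S_1}=(\sum_r\lambda_r^{1/2})^2<\infty$.

Expand a real $G$ as $G(X_0)=\sum_{\mathbf l}c_{\mathbf l}\prod_rh_{l_r}(\eta_r)$, with normalized Hermite polynomials $h_l$. Then
$$\sum_pp!\,\|K_p\|_{\rm op}^2=\sum_{\mathbf l}c_{\mathbf l}^2\prod_r\lambda_r^{-l_r}=:|G|_*^2.$$
The centered $G$ with $\|G\|_2^2+|G|_*^2<\infty$ form a Hilbert space $\mathcal A$, and all its elements satisfy Assumption B.

The norm $|\cdot|_*$ is multiplicative on functions of disjoint sets of variables. Since $\lambda_0=4$, a sign-valued function $\epsilon(\eta_0)$ orthogonal to the polynomials of degree less than $N$ has $|\epsilon|_*\le2^{-N}$.

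*A random search.* Let $n=2^L$. Arrange $\{1,\dots,n-1\}$ as a binary tree. The root $n/2$ has level one, and a node $d$ of level $i<L$ has children $d\pm n2^{-i-1}$. We shall choose functions $\epsilon_1,\dots,\epsilon_L:\mathbb R\to\{\pm1\}$.

The search started at $k$ first visits $k+n/2$. At a site $k+d$, with $d$ of level $i$, it reads $\epsilon_i(\eta_{k+d})$. If $i<L$, it moves to the right child on reading $+1$ and to the left child on reading $-1$. All sites where it reads $+1$ lie to the left of all sites where it reads $-1$. Hence its readings sum to at least $L/2$ in absolute value over some interval.

Fix a function $\mu:\mathbb R\to\{0,\pm1\}$ with $\mathbb P(\mu(\eta_0)=1)=\mathbb P(\mu(\eta_0)=-1)=1/(2n)$. Define
$$\psi_i=\sum_{d\text{ of level }i}\mu(\eta_{-d})\,1\{\text{the search started at }-d\text{ visits }0\}.$$
This is a function of $(\eta_r)_{0<|r|<n}$, and it involves only $\mu,\epsilon_1,\dots,\epsilon_{i-1}$.

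We can therefore choose the $\epsilon_i$ recursively. First take a polynomial $\tilde\psi_i$ in the same variables with $\|\psi_i-\tilde\psi_i\|_2\le n^{-2}$. Next take $N$ with $2^{-N}|\tilde\psi_i|_*\le n^{-2}$. Finally, take $\epsilon_i$ orthogonal, under the standard normal law, to the polynomials of degree less than $N$ and to the indicators of the atoms of $\sigma(\mu,\epsilon_1,\dots,\epsilon_{i-1})$. Such a sign-valued function exists by Lyapunov's convexity theorem, as there are finitely many constraints.

The variables $\mu(\eta_k)$ and $\epsilon_i(\eta_k)$ are then all independent and symmetric. Level $i$ has $2^{i-1}$ nodes, each visited with probability $2^{1-i}$, so $\mathbb E\psi_i^2=1/n$. Set
$$F(X_0)=\sqrt{n/L}\sum_{i\le L}\epsilon_i(\eta_0)\psi_i,\qquad \tilde F(X_0)=\sqrt{n/L}\sum_{i\le L}\epsilon_i(\eta_0)\tilde\psi_i.$$
Then $\|F\|_2=1$, $\|F-\tilde F\|_2\le1/n$ and $|\tilde F|_*\le1$. Hence $\|\tilde F\|_{\mathcal A}\le3$.

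With probability $(1-1/n)^{3n-1}\ge2^{-6}$, exactly one $k\in(-n,2n]$ has $\mu(\eta_k)\ne0$, and this $k$ lies in $[1,n]$. On that event, the values $F(X_1),\dots,F(X_{2n})$ are $\mu(\eta_k)\sqrt{n/L}$ times the readings of the search started at $k$, with zeros at unvisited sites. So $\max_{m\le2n}|S_m(F)|\ge\sqrt{nL}/4$. Since $\mathbb E\sum_{l\le2n}|(F-\tilde F)(X_l)|\le2$, we get for large $L$
$$\mathbb P\Big(\max_{m\le2n}|S_m(\tilde F)|\ge\sqrt{nL}/8\Big)\ge2^{-7}.\tag{5.5}$$

*Conclusion.* Suppose that $\max_{m\le n}|S_m(G)|/a_n$ were bounded in probability for every $G\in\mathcal A$. Then the closed sets
$$\Big\{G\in\mathcal A:\ \sup_n\mathbb P\big(\max_{m\le n}|S_m(G)|>Na_n\big)\le2^{-9}\Big\},\qquad N\ge1,$$
would cover $\mathcal A$. By Baire's theorem, one of them would contain a ball. Taking differences and rescaling, we would find $N'$ such that
$$\mathbb P\big(\max_{m\le n}|S_m(G)|>N'a_n\big)\le2^{-8}$$
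for all $n$ and all $G$ with $\|G\|_{\mathcal A}\le3$. This contradicts (5.5), because $a_{2n}=o(\sqrt{nL})$. ∎

## 6. Examples and applications

*Sample covariance operator.* Let $\hat Q_n=n^{-1}\sum_{k\le n}X_k\otimes X_k$. The map $G(x)=x\otimes x-Q$ takes values in $\mathcal S_2(\mathcal H_1)$ and lies in the second chaos. A CLT for $\hat Q_n$ is given in [DZ, Section 7.1]. If $\sum_v\|R(v)\|_{\rm op}^2<\infty$, Corollary 3.1 gives the exact almost sure rate
$$\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;\|\hat Q_n-Q\|_{\mathcal S_2}=\|\mathcal T\|_{\rm op}^{1/2}.$$
By the Hoffman–Wielandt inequality, the same upper bound holds for the $\ell^2$ distance between the ordered eigenvalue sequences.

Part 1 of the corollary also gives the limit of a change-point statistic:
$$n^{-1/2}\max_{m\le n}m\|\hat Q_m-\hat Q_n\|_{\mathcal S_2}\xrightarrow{d}\sup_{t\le1}\|W(t)-tW(1)\|_{\mathcal S_2}.$$

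## 7. Auxiliary results

**Lemma 7.1.** *Let $Z\ge0$ be a square-integrable functional of $B^0$.*

(a) *If $(\mathbb EZ)^2\le\pi\,\mathbb EZ^2$ with $0<\pi\le1$, then for every $\ell\ge1$*
$$\sum_{|v|<\ell,\ \rho(v)\le1/4}\mathbb EZ_0Z_v\le C(\ell\pi+\pi^{1/4})\,\mathbb EZ^2.$$

(b) $\mathbb EZ_I^2\le C\big(|I|^2(\mathbb EZ)^2+|I|\,\mathbb EZ^2\big)$.

(c) *If $\mathbb EZ\le1$, $Z\le M\le n=2^j$ with $j\ge1$, and $|I|\le n$, then*
$$\operatorname{Var}Z_I\le Cn\big(jn^{1-1/q}+j^qM\big).$$

*Proof.* As in (2.2), $\operatorname{Cov}(Z_0,Z_v)\le\sum_{p\ge1}\rho(v)^p\,\mathbb E(Z^{(p)})^2$. So (2.3) gives, for $\rho(v)\le\tau\le1$ and $\tau>0$,
$$\mathbb EZ_0Z_v\le\|Z\|_{1+\rho(v)}^2,\qquad\operatorname{Cov}(Z_0,Z_v)\le\frac{\rho(v)}\tau\|Z\|_{1+\tau}^2.\tag{7.1}$$

(a) Interpolation between $L^1$ and $L^2$ gives $\|Z\|_{1+\rho}^2\le\pi^{1-2\rho}\mathbb EZ^2$. Put $\Lambda=\log(e/\pi)$. Each lag with $\rho(v)\le1/\Lambda$ contributes at most $e^2\pi\,\mathbb EZ^2$. There are at most $\theta\Lambda^q$ other lags in the sum, each contributing at most $\pi^{1/2}\mathbb EZ^2$. Finally, $\Lambda^q\pi^{1/2}\le C\pi^{1/4}$.

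(b) Apply (a) with $\pi=(\mathbb EZ)^2/\mathbb EZ^2$. At most $4^q\theta$ lags have $\rho(v)>1/4$, and each contributes at most $\mathbb EZ^2$.

(c) Take $\tau=1/j$. Then $\mathbb EZ^{1+\tau}\le M^\tau\le2$. By (7.1), the lags with $\rho(v)\le1/j$ contribute at most $4j\sum_{|v|<n}\rho(v)\le Cjn^{1-1/q}$ to the sum of covariances. There are at most $\theta j^q$ other lags, each contributing at most $\mathbb EZ^2\le M$. ∎

A tensor in $\mathfrak K^{\otimes i}\otimes\mathcal H_2$, $i\ge2$, becomes a Hilbert–Schmidt operator once each factor is assigned to the domain or to the range. We call this operator a *flattening* if both sides receive at least one factor $\mathfrak K$. Let $\mathcal N(\cdot)$ be the largest $\mathcal S_4$ norm of a flattening. The same definitions apply with $\mathfrak H$ in place of $\mathfrak K$.

Put $\bar q=q\vee2$ and $\rho_n(v)=\rho(v)1\{|v|<n\}$, and define
$$\kappa(n)=n^{-1/2}\max\big\{\|\rho_n^a*\rho_n^b\|_{\ell^2}:\ a,b\in\mathbb N,\ a,b\ge1,\ a+b=\bar q\big\}.$$

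**Lemma 7.2.**

(a) $\sum_{j\ge0}\kappa(2^j)<\infty$.

(b) *If $p\ge\bar q$ and $f$ lies in $\mathcal K^{\otimes p}\otimes\mathcal H_2$ or in $\mathcal H_1^{\otimes p}$, then*
$$\mathcal N\Big(\sum_{k\in I}V_k^{\otimes p}f\Big)^2\le|I|\,\kappa(|I|)\,\|f\|^2.$$

(c) *For an integrand of depth $q+1$ with $A\le M$,*
$$\mathcal N(f_I^{(q+1)})^4\le CM^{1/q}A_I^{2-1/q}.$$

*Proof.* (a) Fix $a+b=\bar q$. Define $r,s$ by $1/r=(1+a/\bar q)/2$ and $1/s=(1+b/\bar q)/2$. Since $1/r+1/s=3/2$, Young's inequality gives
$$\|\rho_n^a*\rho_n^b\|_{\ell^2}\le\|\rho_n^a\|_{\ell^r}\|\rho_n^b\|_{\ell^s}.$$
Let $w_0=1$ and $w_i=\sum_{2^{i-1}\le|v|<2^i}\rho(v)^{\bar q}$ for $i\ge1$, so that $\sum_iw_i\le\theta$. For $n=2^j$, Hölder's inequality on each dyadic shell gives
$$n^{-b/(2\bar q)}\|\rho_n^a\|_{\ell^r}\le\sum_{i\le j}2^{-(j-i)b/(2\bar q)}\,w_i^{a/\bar q}.$$
The right side is the convolution of a summable sequence with a sequence in $\ell^{\bar q/a}$. So it belongs to $\ell^{\bar q/a}$ as a function of $j$. Likewise, $n^{-a/(2\bar q)}\|\rho_n^b\|_{\ell^s}$ belongs to $\ell^{\bar q/b}$. Their product is summable by Hölder's inequality.

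(b) A flattening has the form $T=\sum_kV_k^{\otimes a}f(V_k^*)^{\otimes b}$ with $a+b=p$. Expanding the trace gives
$$\operatorname{Tr}(TT^*)^2\le\|f\|^4\sum_{k_1,\dots,k_4\in I}\rho(k_1-k_2)^b\rho(k_2-k_3)^a\rho(k_3-k_4)^b\rho(k_4-k_1)^a.$$
Summing first over $k_2$ and $k_4$ bounds the sum by $|I|\,\|\rho_{|I|}^a*\rho_{|I|}^b\|_{\ell^2}^2$. Since $\rho\le1$, we may lower the exponents until $a+b=\bar q$.

(c) Consider a flattening $T=\sum_kV_k^{\otimes a}f_k(V_k^*)^{\otimes b}$. Now $a+b=q+1$, so $a,b\le q$. For weights $w_k\ge0$,
$$\Big\|\sum_{k\in I}w_k(V_kV_k^*)^{\otimes a}\Big\|_{\rm op}\le\big\|\big(\sqrt{w_k}\,\rho(k-l)^a\sqrt{w_l}\big)_{k,l\in I}\big\|_{\rm op}\le\max_k\sum_{l\in I}\rho(k-l)^aw_l.$$
The last step holds because the symmetric matrix has the same spectral radius as $(\rho(k-l)^aw_l)_{k,l}$.

Take $w_k=A_k^{1-a/q}$, with $0^0=1$. By Hölder's inequality, the bound above is at most $\theta^{a/q}A_I^{1-a/q}$. The same holds with $b$ and $w_k'=A_k^{1-b/q}$. Since $\|f_k\|^2=A_k\le M^{1/q}w_kw_k'$, the Cauchy–Schwarz inequality applied to $\langle Tx,y\rangle$ gives
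$$\|T\|_{\rm op}^2\le CM^{1/q}A_I^{1-1/q}.$$
To conclude, use $\|T\|_{\mathcal S_4}^4\le\|T\|_{\rm op}^2\|T\|_{\mathcal S_2}^2$ and (4.2). ∎

The first half of the next proof is the fourth-moment case of the noncommutative Burkholder–Gundy inequality [PX]. We include the argument for completeness.

**Lemma 7.3.** *For an integrand of depth $d\ge2$ with bounded $A$,*
$$\mathbb E\big([Y_I]-\|f_I^{(d)}\|^2\big)^2\le C\,(\mathbb EA_I^2)^{1/2}\,\big(\mathbb E\,\mathcal N(f_I^{(d)})^4\big)^{1/2}.$$

*Proof.* Fix $1\le i<d$ and an orthonormal basis of $\mathfrak H$, with corresponding independent real Brownian motions $b^m$. Write $f_I^{(i)}=T_1$, where
$$T_t=\sum_m\int_0^t\Psi_m(s)\,db^m_s$$
and the $\Psi_m(s)$ are the slices of $f_I^{(i+1)}$ along its first factor. By (4.3) and (2.4), the fourth moments of $\sup_t\|T_t\|$ and $\|f_I^{(i+1)}\|$ are finite. This justifies taking expectations in Itô's formula below.

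Suppose $i\ge2$, and regard $T_t$ and $\Psi_m$ as operators through a fixed flattening. The coefficient of $\epsilon^2$ in $\|T+\epsilon\Psi\|_{\mathcal S_4}^4$ is
$$\|T^*\Psi+\Psi^*T\|_{\mathcal S_2}^2+2\|T\Psi^*\|_{\mathcal S_2}^2\le4\|T^*\Psi\|_{\mathcal S_2}^2+2\|T\Psi^*\|_{\mathcal S_2}^2.$$
Apply Itô's formula, and replace $T_s$ by $T_1$ using the conditional Jensen inequality. This gives
$$\mathbb E\|T_1\|_{\mathcal S_4}^4\le4\,\mathbb E\operatorname{Tr}(T_1T_1^*\Lambda)+2\,\mathbb E\operatorname{Tr}(T_1^*T_1\Lambda'),$$
where
$$\Lambda=\sum_m\int_0^1\Psi_m\Psi_m^*\,ds,\qquad\Lambda'=\sum_m\int_0^1\Psi_m^*\Psi_m\,ds.$$
Both $\|\Lambda\|_{\mathcal S_2}$ and $\|\Lambda'\|_{\mathcal S_2}$ are squared $\mathcal S_4$ norms of flattenings of $f_I^{(i+1)}$. By the Cauchy–Schwarz inequality, $\mathbb E\|T_1\|_{\mathcal S_4}^4\le36\,\mathbb E\,\mathcal N(f_I^{(i+1)})^4$. There are finitely many flattenings, so induction yields
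$$\mathbb E\,\mathcal N(f_I^{(i)})^4\le C\,\mathbb E\,\mathcal N(f_I^{(d)})^4,\qquad2\le i\le d.\tag{7.2}$$

Now let $1\le i<d$. Itô's formula gives
$$\|f_I^{(i)}\|^2-\|f_I^{(i+1)}\|^2=2\sum_m\int_0^1\langle T_s,\Psi_m(s)\rangle\,db_s^m.$$
By the conditional Jensen inequality again, the second moment of this difference is at most
$$4\,\mathbb E\sum_m\int_0^1\langle T_1,\Psi_m(s)\rangle^2ds\le4\,\mathbb E\big[\|f_I^{(i)}\|^2\,\mathcal N(f_I^{(i+1)})^2\big].$$
Here we used that $x\mapsto(\langle x,\Psi_m(s)\rangle)_{m,s}$ is a flattening of $f_I^{(i+1)}$, whose operator norm is at most its $\mathcal S_4$ norm. Apply the Cauchy–Schwarz inequality, (4.3) and (7.2), and sum over $i$. ∎
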